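\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Np}[3][p]{\mathcal{N}_{#1}(#2\,;\,#3)}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\Bl}{\mathscr{B}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\title{Single Layer Potentials on Surfaces with\\ Arbitrary Lipschitz Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We solve the single layer equation for the Laplacian on the graph of a Lipschitz function on $\R^N$, $N\ge2$, in local $L^p$-spaces. Kozlov, Thim, and Turesson did this when the Lipschitz constant $\Lambda_0$ is small. We remove the smallness assumption and find, for each surface, the exact range of $p$ and the optimal kernel in the seminorm estimate for the solution. The range contains every $p>1$ with $(p-2)\Lambda_0<1/4$, in all dimensions, and the number $1/4$ cannot be replaced by $\pi/2$. The threshold $\Lambda_0<\tan(\pi/(2p-2))$, which is exact for curves in the plane, is shown to be false for all $N\ge2$ and $p>2$.
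\end{abstract}

\section{Introduction}

Let $\vp\colon\R^N\to\R$, $N\ge2$, be a Lipschitz function with $\vp(0)=0$ and graph $S$, and put $\Phi(x)=(x,\vp(x))$. We fix an increasing function $\Lambda$, bounded by a number $\Lambda_0$, such that $\Lambda(r)$ is a Lipschitz constant for $\vp$ on the ball $|x|\le2r$. Our subject is the single layer equation
\begin{equation}\label{eq:main}
\Sl u(x):=\int_{\R^N}\frac{u(y)\sqrt{1+|\nabla\vp(y)|^2}}{|\Phi(x)-\Phi(y)|^{N-1}}\,dy=f(x)
\quad\text{for a.e. }x\in\R^N.
\end{equation}
We use the notation of Kozlov, Thim, and Turesson~\cite{KTT}. Put
\[
\Np{u}{r}=\biggl(r^{-N}\int_{r\le|x|<2r}|u|^p\,dx\biggr)^{1/p},
\]
and let $Q_{M,1}(\rho)$ equal $\rho^M$ for $\rho\le1$ and $\rho$ for $\rho>1$. The space $X^p$ is defined by the norm $\int_0^\infty Q_{N,1}(\rho)\,\Np{u}{\rho}\,d\rho/\rho$. Thus $X^p\subset X^1$, and $X^1$ is the set of $u$ for which $u(y)(1+|y|)^{1-N}$ is integrable. A function $f\in W^{1,p}_{\rm loc}(\R^N\setminus\{0\})$ belongs to $Y^{1,p}_M$ if its spherical means tend to zero at infinity and
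\[
\int_0^\infty Q_{M,1}(\rho)\,\Np{\nabla f}{\rho}\,\frac{d\rho}{\rho}<\infty .
\]

The main result of~\cite{KTT} is the following. For $1<p<\infty$ there are positive constants $\Lambda_*,c_1,c_2,c_3$, depending on $N$ and $p$, such that if $\Lambda_0\le\Lambda_*$, $M=N-c_2\Lambda_0$, and $f\in Y^{1,p}_M$, then~\eqref{eq:main} has a solution $u\in X^p$ with
\begin{equation}\label{eq:old}
\begin{aligned}
\Np{u}{r}\le{}&c_3\int_0^r\Bigl(\frac\rho r\Bigr)^M\Np{\nabla f}{\rho}\,\frac{d\rho}\rho\\
&+c_3\int_r^\infty\exp\biggl(c_1\int_r^\rho\Lambda(\nu)\frac{d\nu}\nu\biggr)\Np{\nabla f}{\rho}\,\frac{d\rho}\rho .
\end{aligned}
\end{equation}

To state the sharp form of this result, let $\Omega_+$ and $\Omega_-$ be the domains above and below $S$. Up to a constant factor, there is exactly one positive harmonic function $h_\pm$ in $\Omega_\pm$ that vanishes on $S$. If $h_\pm$ is extended by zero, then $\Delta h_\pm$ is the image under $\Phi$ of a measure $k_\pm(x)\,dx$, the harmonic measure with pole at infinity. Write $\av{g}_B$ for the mean of $g$ over $B$. We define $p_S$ as the supremum of all $p$ for which there is a constant $C_p$ with
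\begin{equation}\label{eq:RH}
\av{k_\pm^p}_B^{1/p}\le C_p\av{k_\pm}_B\quad\text{for all balls }B=B(x,s),\ s\le|x|/2 .
\end{equation}
The theorems of Dahlberg~\cite{D} and Gehring~\cite{G} show that $p_S>2$ and that~\eqref{eq:RH} holds precisely when $p<p_S$. With $H_\pm(r)=h_\pm(0,\pm r)$, we put $G=G_++G_-$, where
\[
G_\pm(r,\rho)=\frac{\rho H_\pm(r)}{rH_\pm(\rho)}\quad(r\le\rho),
\qquad
G_\pm(r,\rho)=\frac{\rho^NH_\pm(\rho)}{r^NH_\pm(r)}\quad(r\ge\rho).
\]
Finally, $\alpha(L)\in(0,1]$ is the degree of homogeneity of the positive harmonic function in the cone $\{(x,t):t>-L|x|\}$ that vanishes on its boundary.

The following existence theorem is proved in Section~\ref{s:exist}.

\begin{theorem}\label{t:exist}
Let $\Lambda_0$ be arbitrary and $1<p<p_S$. If $f\in Y^{1,p}_N$, then~\eqref{eq:main} has a solution $u\in X^p$, and
\begin{equation}\label{eq:est}
\Np{u}{r}\le C\int_0^\infty G(r,\rho)\,\Np{\nabla f}{\rho}\,\frac{d\rho}\rho,\quad r>0 .
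\end{equation}
In particular,
\begin{equation}\label{eq:est2}
\begin{aligned}
\Np{u}{r}\le{}&C\int_0^r\Bigl(\frac\rho r\Bigr)^N\exp\biggl(-\int_\rho^r\alpha(\Lambda(\nu))\frac{d\nu}\nu\biggr)\Np{\nabla f}{\rho}\,\frac{d\rho}\rho\\
&+C\int_r^\infty\exp\biggl(\int_r^\rho\bigl(1-\alpha(\Lambda(\nu))\bigr)\frac{d\nu}\nu\biggr)\Np{\nabla f}{\rho}\,\frac{d\rho}\rho .
\end{aligned}
\end{equation}
Here $C$ depends only on $N$, $p$, $\Lambda_0$ and, if $p>2$, on $C_p$. The kernel and the range are optimal for every $S$:
\begin{enumerate}
\item[\rm(a)] For each $\rho>0$ there is a smooth $f$, supported in $\rho<|x|<2\rho$ and with $|\nabla f|\le1$, whose solution satisfies $\Np[1]{u}{r}\ge C^{-1}G(r,\rho)$ for $r\le\rho/4$ and for $r\ge8\rho$.
\item[\rm(b)] If $p\ge p_S$, there is no $C$ such that~\eqref{eq:est} holds for all $f\in C_c^\infty(\R^N\setminus\{0\})$.
\end{enumerate}
\end{theorem}

\noindent
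Since $\alpha$ is smooth and $\alpha(0)=1$, we have $1-\alpha(L)\le c_1L$ with $c_1=c_1(N)$. Hence~\eqref{eq:est2} implies~\eqref{eq:old}, and the exponent $N-c_2\Lambda_0$ is improved to $N+\alpha(\Lambda_0)$. The space $Y^{1,p}_N$ is larger than $Y^{1,p}_M$ and does not depend on the surface. It is also larger than the space used for the hyperplane in~\cite{KTT0}, whose norm contains an additional logarithm.

Invertibility of $\Sl$ in unweighted $L^p$, $1<p<2+\ep$, for an arbitrary Lipschitz constant is classical and is used below; see Verchota~\cite{V} and Dahlberg and Kenig~\cite{DK}, and also~\cite{MT} for rougher surfaces. Weighted estimates on bounded Lipschitz domains are due to Shen~\cite{Sh05,Sh07a}, and nearly flat unbounded surfaces with Muckenhoupt weights are treated in~\cite{M5}. Thim~\cite{T} obtained two-weight estimates for~\eqref{eq:main} with $\Lambda_0$ small. What Theorem~\ref{t:exist} adds is the exact dependence of the solution on the data at all other scales.

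In Section~\ref{s:uniq} we show that the growth conditions imposed in~\cite[Theorem~1.2]{KTT} are not needed. In particular, the solution referred to in (a) and (b) is unambiguous.

\begin{theorem}\label{t:uniq}
Let $\Lambda_0$ be arbitrary. If $u\in X^1$ and $\Sl u=0$, then $u=0$.
\end{theorem}

It remains to decide how large $\Lambda_0$ may be for a given $p>2$. The wedge $\vp(x)=L-L|x_1-1|$ has $p_S=1+\pi/(2\arctan L)$, so it is necessary that
\begin{equation}\label{eq:wedge}
\Lambda_0<\tan\frac{\pi}{2(p-1)} .
\end{equation}
For curves in the plane, \eqref{eq:wedge} is also sufficient for~\eqref{eq:RH}, because the derivative of the conformal map has argument at most $\arctan\Lambda_0$; see Kenig~\cite{K80}, and~\cite{BC} for the present state of the planar theory. In higher dimensions, \eqref{eq:RH} is known for $p<2+\ep(N,\Lambda_0)$, for $\Lambda_0\le\ep(N,p)$, and for small perturbations of surfaces on which it holds; see Feneuil, Li, and Zhuge~\cite{FLZ} and the references there. We are not aware of an earlier explicit or dimension-free range. It is natural to expect that~\eqref{eq:wedge} is the answer for all $N$. In Section~\ref{s:range} we prove that it gives the right order of magnitude, uniformly in $N$ and $p$, but is never the answer.

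\begin{theorem}\label{t:range}
Let $N\ge2$ and $p>2$.
\begin{enumerate}
\item[\rm(i)] If $(p-2)\Lambda_0<1/4$, then $p<p_S$. Moreover, \eqref{eq:RH} holds for all balls, with a constant depending only on $N$, $p$, and $\Lambda_0$.
\item[\rm(ii)] There is an absolute constant $\kappa<1$ with the following property. For some compactly supported $\vp$ with Lipschitz constant at most $\kappa\tan(\pi/(2p-2))$, and some $f\in C_c^\infty(\R^N\setminus\{0\})$, equation~\eqref{eq:main} has no solution in $X^p$.
\end{enumerate}
\end{theorem}

\noindent
Thus the supremum $\Lambda_*$ of the admissible Lipschitz constants is infinite for $p\le2$, while for $p>2$
\[
\frac1{4(p-2)}\le\Lambda_*\le\kappa\tan\frac\pi{2(p-1)}<\frac{\pi}{2(p-2)} .
\]
We do not determine the exact value of $\Lambda_*$ within this factor $2\pi$. Part (i) also says that the $\ep$ in Dahlberg's $L^{2+\ep}$ theorem can be any number less than $1/(4\Lambda_0)$, in every dimension.

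We do not use the fixed point method of~\cite{KTT}. The solution is built from the two Dirichlet-to-Neumann maps, which are estimated by the boundary Harnack principle. Theorem~\ref{t:range} rests on Bellman functions in the sense of Burkholder~\cite{B}, applied to $\nabla h_+$. For (i), we add a divergence along the level surfaces, which removes the dependence on $N$. For (ii), we show that the planar extremal function, which is of the type used by Pichorides~\cite{P}, can be beaten at third order by three interacting waves, and we repeat this gain on small scales. The idea of iterating a third order gain comes from Wolff's snowflakes~\cite{W}, and the use of three waves recalls \v Sver\'ak's example~\cite{Sv}.

\section{Properties of the Single Layer Potential}

We write $\e=(0,\dots,0,1)$, and $a\approx b$ means that $C^{-1}b\le a\le Cb$. Results stated for $\Omega=\Omega_+$, $h=h_+$, $k=k_+$, and $H=H_+$ hold for $\Omega_-$ by reflection.

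\subsection{Harmonic Measure and the Regularity Problem}

Put $Z(x,r)=\Phi(x)+r\e$, $H(x,r)=h(Z(x,r))$, and
\[
T(x,r)=\{(y,t):|y-x|<r,\ 0<t-\vp(y)<r\}.
\]
Let $\omega^X$ be harmonic measure in $\Omega$, regarded as a probability measure on $\R^N$. For bounded continuous $g$, the function $U_g(X)=\int g\,d\omega^X$ is the unique bounded harmonic function in $\Omega$ with $U_g\circ\Phi=g$. We need the following known facts, in which the constants depend only on $N$ and $\Lambda_0$ (and on $p$ in (H3)). See~\cite{D,JK,KT} for (H1) and (H2), and~\cite{V,DK,K86} for (H3).

\begin{enumerate}
\item[(H1)] We have $\int_{B(x,r)}k\approx r^{N-1}H(x,r)$ and $\sup_{T(x,r)}h\approx H(x,r)\approx H(x,2r)$. In particular, $k$ is doubling. On $B(x,4r)$,
\[
d\omega^{Z(x,r)}\approx\frac{k\,dy}{r^{N-1}H(x,r)} .
\]
\item[(H2)] Let $v$ be harmonic in $T(x,2r)$ and vanish continuously on the part of its boundary that lies on $S$. Then $|v|\le C(\sup|v|)\,h/H(x,r)$ in $T(x,r)$. If $v\ge0$, then $v\approx v(Z(x,r))\,h/H(x,r)$ in $T(x,r)$.
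\item[(H3)] Let $g$ be Lipschitz and constant outside a compact set. The function $g^*(x)=\sup_{t>0}|\nabla U_g(Z(x,t))|$ satisfies $\|g^*\|_p\le C\|\nabla g\|_p$ for $1<p\le2$, and the following limit exists a.e.:
\[
\D g(x)=\lim_{t\to0}\nabla U_g(Z(x,t))\cdot(\nabla\vp(x),-1).
\]
\end{enumerate}

By doubling, the number $1/2$ in~\eqref{eq:RH} may be replaced by any number in $(0,1)$. Covering an annulus by balls, we see that for $p<p_S$
\begin{equation}\label{eq:Nk}
\Np{k}{r}\approx\Np[1]{k}{r}\approx H(r)/r .
\end{equation}
Green's formula above $S+t\e$ gives, as $t\to0$,
\begin{equation}\label{eq:green}
\int_\Omega\nabla U_g\cdot\nabla\phi=\int_{\R^N}\D g\;\phi\circ\Phi\,dx,\quad\phi\in C_c^\infty(\R^{N+1}).
\end{equation}
If $v\ge0$ in (H2) is extended by zero, then $\Delta v$ is a positive measure on $S$. Applying this to the differences between $v$ and multiples of $h$, we obtain
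\begin{equation}\label{eq:bhp}
\Delta v\approx\frac{v(Z(x,r))}{H(x,r)}\,k\,dy\quad\text{on }B(x,r).
\end{equation}
In particular, if $g\ge0$ in (H3) vanishes on $B(x,2r)$, then
\begin{equation}\label{eq:off}
-\D g\approx\frac{U_g(Z(x,r))}{H(x,r)}\,k\quad\text{on }B(x,r).
\end{equation}
For $g$ of arbitrary sign, $|\D g|\le-\D|g|$ on any open set where $g$ vanishes.

The next lemma is an instance of Carleman's method; compare~\cite{FH}.

\begin{lemma}\label{l:decay}
For $r\le\rho$,
\[
\frac{H(r)}{H(\rho)}\le C\exp\biggl(-\int_r^\rho\alpha(\Lambda(\nu))\frac{d\nu}\nu\biggr)\le C\Bigl(\frac r\rho\Bigr)^{\alpha(\Lambda_0)} .
\]
\end{lemma}

\begin{proof}
Let $y(r)$ be the $L^2(S^N)$-norm of $h(r\,\cdot\,)$. Then $y\approx H$ by (H1) and Harnack's inequality. In the ball $B_r\subset\R^{N+1}$, the function $h$ vanishes outside the cone $t>-\Lambda(r)|x|$. Expand $h|_{\partial B_r}$ in the Dirichlet eigenfunctions of the corresponding spherical cap. Dirichlet's principle then gives, for a.e.\ $r$,
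\[
r^Nyy'=\int_{\partial B_r}h\,\partial_rh=\int_{B_r}|\nabla h|^2\ge\frac{\alpha(\Lambda(r))}r\int_{\partial B_r}h^2=\alpha(\Lambda(r))\,r^{N-1}y^2 .
\]
Integrate this inequality, and note that $\alpha$ is decreasing.
\end{proof}

With $\alpha_0=\alpha(\Lambda_0)$, it follows that $G(r,\rho)\le C(\rho/r)^{1-\alpha_0}$ for $r\le\rho$ and $G(r,\rho)\le C(\rho/r)^{N+\alpha_0}$ for $r\ge\rho$. The quotient $Q_{N,1}(r)/Q_{N,1}(\rho)$ is at most $r/\rho$ in the first case and $(r/\rho)^N$ in the second. Hence
\begin{equation}\label{eq:QG}
\int_0^\infty Q_{N,1}(r)\,G(r,\rho)\,\frac{dr}r\le C\,Q_{N,1}(\rho).
\end{equation}
Also, $G(r,\rho)\approx1$ if $r\approx\rho$, and $G$ changes by a bounded factor when one of its arguments is doubled.

\subsection{Data on One Scale}

We call $a\in W^{1,p}(\R^N)$ a \emph{block at scale} $\rho$ if $a$ is constant for $|x|<\rho$ and zero for $|x|>4\rho$. We put $[a]=\rho^{-N/p}\|\nabla a\|_p$.

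\begin{lemma}\label{l:block}
If $1<p<p_S$ and $a$ is a Lipschitz block at scale $\rho$, then
\[
\Np{\D a}{r}\le C\,G_+(r,\rho)\,[a],\quad r>0 .
\]
\end{lemma}

\begin{proof}
For $|y|\le4\rho$, (H1) and Lemma~\ref{l:decay}, applied with the origin at $\Phi(y)$, give
\[
\int_{|x|\le4\rho}\frac{k(x)\,dx}{|x-y|^{N-1}}\le C\int_0^{16\rho}H(y,s)\,\frac{ds}s\le CH(\rho).
\]
Since $|a(x)|\le C\int|\nabla a(y)|\,|x-y|^{1-N}dy$, we obtain
\begin{equation}\label{eq:trace}
\int|a|\,k\,dx\le CH(\rho)\|\nabla a\|_1\le C\rho^NH(\rho)[a].
\end{equation}

Let $r\ge8\rho$ and $r\le|x|<2r$. We use~\eqref{eq:off} on $B(x,r/4)$, Harnack's inequality to pass to the point $Z(0,r)$, and (H1). This gives
\begin{equation}\label{eq:far}
-\D|a|\approx\frac{k}{r^{N-1}H(r)^2}\int|a|\,k\,dy\quad\text{for }r\le|x|<2r .
\end{equation}
The estimate now follows from~\eqref{eq:Nk} and~\eqref{eq:trace}.

Let $r\le\rho/4$ and $g=|a-a(0)|$. Poincar\'e's inequality gives $|a(0)|\le C\rho[a]$, so $U_g(Z(0,\rho/2))\le C\rho[a]$ by (H1) and~\eqref{eq:trace}. By~\eqref{eq:off}, $|\D a|\le C\rho[a]\,k/H(\rho)$ on $B(0,\rho/2)$, and~\eqref{eq:Nk} applies again.

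It remains to prove that $\Np{a^*}{r}\le C[a]$ for $\rho/4\le r\le8\rho$. For $p\le2$ this is (H3). For $p>2$ we follow the argument of Shen~\cite{Sh07b} for bounded domains. It uses the following real variable theorem~\cite[Theorem~4.2.3]{ShB}. Let $2<p<q$, $F\in L^2(4B_0)$, and $g\in L^p(4B_0)$. Suppose that, for every ball $B\subset2B_0$ whose radius is at most a fixed small fraction of that of $B_0$, we have $|F|\le|F_B|+|R_B|$ on $2B$, where
\[
\av{F_B^2}_{2B}^{1/2}\le C\av{g^2}_{8B}^{1/2},\qquad
\av{|R_B|^q}_{2B}^{1/q}\le C\av{F^2}_{4B}^{1/2}+C\av{g^2}_{8B}^{1/2}.
\]
Then $\av{|F|^p}_{B_0}^{1/p}\le C\av{F^2}_{4B_0}^{1/2}+C\av{|g|^p}_{4B_0}^{1/p}$.

We take $p<q<p_S$, $F=a^*$, $g=|\nabla a|$, and $B_0=B(z,|z|/8)$ with $|z|\approx\rho$. Given $B$, of radius $s$, write $a=a_1+a_2$. Here $a_1=\chi\cdot(a-\av a_{8B})$, and $\chi$ is a cut-off function for $8B$ that equals $1$ on $4B$. Put $F_B=a_1^*$ and $R_B=a_2^*$. By (H3) and Poincar\'e's inequality,
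\begin{equation}\label{eq:FB}
\|F_B\|_2\le C\|\nabla a\|_{L^2(8B)} .
\end{equation}
The function $v=U_{a_2}-\av a_{8B}$ vanishes on $\Phi(4B)$. Let $x\in2B$. Extended by zero across $S$, the function $|v|$ is subharmonic, so
\[
\sup_{T(x,s)}|v|\le C\av{|v|}_{T(x,2s)}\le Cs\av{R_B}_{4B}.
\]
For $t\le s/4$, (H2), the interior gradient estimate, and (H1) yield
\[
|\nabla v(Z(x,t))|\le C\frac{H(x,t)/t}{H(x,s)/s}\av{R_B}_{4B}\le C\frac{\av k_{B(x,t)}}{\av k_{4B}}\av{R_B}_{4B}.
\]
For $t>s/4$, the mean value property on a ball of radius $s/C$ gives $|\nabla v(Z(x,t))|\le C\av{R_B}_{4B}$. By the maximal theorem and~\eqref{eq:RH} with exponent $q$, we conclude that $\av{R_B^q}_{2B}^{1/q}\le C\av{R_B}_{4B}$. Since $R_B\le F+F_B$, this and~\eqref{eq:FB} verify the hypotheses. Finally, $\|F\|_2\le C\|\nabla a\|_2\le C\rho^{N/2}[a]$, and a bounded number of balls $B_0$ cover the annulus.
\end{proof}

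Let $\D_\pm$ be the operator $\D$ for $\Omega_\pm$, and define
\[
\Ri a=\frac{\D_+a+\D_-a}{(N-1)|S^N|\sqrt{1+|\nabla\vp|^2}} .
\]

\begin{lemma}\label{l:solve}
Let $1<p<p_S$. The operator $\Ri$ extends to all blocks $a$ at scale $\rho$, and
\[
\Np{\Ri a}{r}\le C\,G(r,\rho)[a],\qquad\|\Ri a\|_{X^p}\le C\,Q_{N,1}(\rho)[a],\qquad\Sl\Ri a=a .
\]
\end{lemma}

\begin{proof}
Smooth blocks are dense, and $\Sl\colon X^1\to L^1_{\rm loc}(\R^N)$ is continuous by Fubini's theorem. We may therefore assume that $a$ is Lipschitz. The two estimates follow from Lemma~\ref{l:block} and~\eqref{eq:QG}.

Let $U$ be the continuous function on $\R^{N+1}$ formed by the bounded harmonic extensions of $a$ to $\Omega_+$ and $\Omega_-$. It tends to zero at infinity, by comparison with Newtonian kernels. For $u=\Ri a$, put
\begin{equation}\label{eq:pot}
V(X)=\int_{\R^N}\frac{u(y)\sqrt{1+|\nabla\vp(y)|^2}}{|X-\Phi(y)|^{N-1}}\,dy .
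\end{equation}
By~\eqref{eq:green}, $U-V$ is harmonic in $\R^{N+1}$. The mean of $|V|$ over $B_R$ is at most $C\int|u(y)|(R+|y|)^{1-N}dy$, which tends to zero as $R\to\infty$. Hence $U=V$. Since
\begin{equation}\label{eq:cone}
|\Phi(x)+t\e-\Phi(y)|\ge C^{-1}|\Phi(x)-\Phi(y)|,\quad t\in\R,
\end{equation}
dominated convergence shows that $V(Z(x,t))\to\Sl u(x)$ a.e.\ as $t\to0$. Thus $\Sl u=a$.
\end{proof}

\section{Reduction to Periodic Surfaces}

In this section we drop the condition $\vp(0)=0$.

\subsection{Profiles}

A \emph{profile} is a function $\vp(x)=\xi\cdot x+\psi(x)$, where $\psi$ is smooth and periodic with respect to some lattice in $\R^N$. Means over a period cell are denoted by $\av{\,\cdot\,}$. Unless otherwise stated, $h$ is normalized as
\[
h=t-\xi\cdot x-U_\psi .
\]
This function is smooth up to $S$. By Fourier expansion, $\nabla h\to(-\xi,1)$ exponentially as $t-\xi\cdot x\to\infty$. Put $m=|\nabla h|$ and $w=\partial_th$. Hopf's lemma and the maximum principle for the bounded harmonic functions $\partial_jh$ give
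\[
\inf w>0,\qquad|\nabla_xh|\le w\sup|\nabla\vp|\quad\text{in }\overline\Omega .
\]
In particular, the level sets $\Sigma_\lambda=\{h=\lambda\}$ are graphs, which are compact modulo the periods. On $S$ we have $\nabla h=w(-\nabla\vp,1)$ and $k\,dx=m\,d\sigma$, so that $k=m^2/w$.

For a smooth function $\Psi$, let $J(\lambda)=\int_{\Sigma_\lambda}\Psi(\nabla h)\,m\,d\sigma$. The integral is taken over one period and divided by the volume of the cell. Two applications of the divergence theorem and the coarea formula show that
\begin{equation}\label{eq:J}
J''(\lambda)=\int_{\Sigma_\lambda}\frac{\Delta[\Psi(\nabla h)]}m\,d\sigma,\quad
J(0)=\av{\Psi(\nabla h)k},\quad
J(\infty)=(1+|\xi|^2)\Psi(-\xi,1).
\end{equation}
If $\Psi$ is affine, then $J$ is affine and bounded, hence constant. Thus
\begin{equation}\label{eq:mean}
\av k=\av{wk}=1+|\xi|^2 .
\end{equation}

Let $\vp_1$ and $\vp_2$ be two profiles with the same $\xi$, and suppose that $|\vp_1-\vp_2|\le\ep$. The maximum principle gives
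\begin{equation}\label{eq:slide}
h_1(x,t-\ep)\le h_2(x,t)\le h_1(x,t+\ep)
\end{equation}
for the extensions by zero. The definition of $h$ and inequality~\eqref{eq:slide} remain valid if $\psi$ is only Lipschitz.

\subsection{A Dimension-Free Estimate}

\begin{lemma}\label{l:free}
Let $L>\Lambda_0$ and $p=2+1/(4L)$. If $\vp$ is a profile with $\xi=0$ and $|\nabla\vp|\le\Lambda_0$, then $\av{k^p}\le C(L,\Lambda_0)$.
\end{lemma}

\begin{proof}
Put $\delta=1/(4L)$, $q=1+\delta$, $\theta=\arctan L$, $c_0=\cos\theta$, and $s_0=\sin\theta$. Let $\nu=\nabla h/m$, and write $\e=c\nu+se$, where $e$ is a unit vector tangent to the level surface and $s\ge0$. Then $c=w/m\ge\bar c:=(1+\Lambda_0^2)^{-1/2}>c_0$ and $s<s_0$. We use~\eqref{eq:J} with
\[
\Psi(\nabla h)=m^qF(c),\qquad F(c)=\int_{c_0}^c(c_0/y)^\delta\,dy .
\]
It suffices to show that $J''\le0$. Indeed, a concave function with a finite limit at infinity is nondecreasing, so $\av{m^qF(c)k}\le F(1)$. Since $k=m/c$, this gives $\av{k^p}\le\bar c^{\,-q}F(1)/F(\bar c)$.

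In an orthonormal frame whose last vector is $\nu$, write
\[
D^2h=m\begin{pmatrix}A&b\\b^T&-\tau\end{pmatrix},\qquad\tau=\operatorname{tr}A .
\]
Then $A$ is the tangential derivative of $\nu$, and
\[
\nabla m=m(b-\tau\nu),\qquad\nabla c=s\bigl(Ae+(b\cdot e)\nu\bigr),\qquad\Delta m=m(|A|^2+|b|^2).
\]
Put $W=\nabla m\cdot\nabla c/m=s(b\cdot Ae-\tau\,b\cdot e)$. Since $mc=w$ is harmonic, $\Delta c=-c(|A|^2+|b|^2)-2W$. Consequently,
\begin{equation}\label{eq:lap}
\begin{aligned}
m^{-q}\Delta(m^qF)={}&(qF-cF')(|A|^2+|b|^2)+q\delta F(|b|^2+\tau^2)\\
&+2\delta F'W+s^2F''\bigl(|Ae|^2+(b\cdot e)^2\bigr).
\end{aligned}
\end{equation}
The term with $\tau^2$ has the wrong sign, and bounding it by $N|A|^2$ would bring in the dimension. Instead we use the tangent field $Y=m^\delta(\tau I-A)(\e-c\nu)$ on $\Sigma_\lambda$. The tensor $\tau I-A$ is divergence free by the Codazzi equations, and the covariant derivative of $\e-c\nu$ is $-cA$. Hence
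\begin{equation}\label{eq:div}
\operatorname{div}_{\Sigma_\lambda}Y=m^\delta\bigl(c(|A|^2-\tau^2)-\delta W\bigr).
\end{equation}
This has integral zero over a period. Adding $c_0/2$ times~\eqref{eq:div} to the integrand in~\eqref{eq:J}, we find that $J''=-\int_{\Sigma_\lambda}m^\delta E\,d\sigma$, where
\[
\begin{aligned}
E={}&E_1|A|^2+E_2\tau^2+(E_1+E_2)|b|^2+E_3\bigl(|Ae|^2+(b\cdot e)^2\bigr)\\
&-2\gamma(b\cdot Ae-\tau\,b\cdot e)
\end{aligned}
\]
and
\[
E_1=cF'-qF-\frac{c_0c}2,\quad E_2=\frac{c_0c}2-q\delta F,\quad E_3=-s^2F'',\quad\gamma=\delta s\Bigl(F'-\frac{c_0}4\Bigr).
\]
We claim that
\begin{equation}\label{eq:claim}
E_1,E_2,E_3\ge0,\qquad\gamma^2\le(E_1+E_3)E_2 .
\end{equation}
Granting this, we have
\[
\begin{aligned}
E\ge{}&\bigl[(E_1+E_3)|Ae|^2+E_2|b|^2-2\gamma\,b\cdot Ae\bigr]\\
&+\bigl[(E_1+E_3)(b\cdot e)^2+E_2\tau^2+2\gamma\tau\,b\cdot e\bigr]\ge0,
\end{aligned}
\]
and the lemma follows.

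To prove~\eqref{eq:claim}, put $\beta=\tan(\theta/2)=(1-c_0)/s_0\in(0,1)$, and note that $\delta s_0=c_0/4$. The definition of $F$ gives
\[
cF''=-\delta F',\qquad cF'-F=c_0-\delta F,\qquad0\le F\le c-c_0\le(1-c_0)c .
\]
In particular, $\delta F\le\beta c_0c/4$. Moreover, $q\beta=\beta+(1-\beta^2)/8\le1$. Therefore
\[
E_1=c_0-2\delta F-\frac{c_0c}2\ge\frac{c_0(1-\beta)}2,\qquad E_2\ge\frac{c_0c}4,\qquad E_3=\frac{\delta s^2F'}c .
\]
Since $\log(1+L^2)\le L$, we have $1\ge F'\ge c_0^\delta\ge\exp(-1/8)$, so $\gamma^2\le\delta^2s^2F'$. Now
\[
E_3E_2\ge\delta s^2F'c_0/4=s_0\,\delta^2s^2F' .
\]
The formulas $c_0=(1-\beta^2)/(1+\beta^2)$ and $1-s_0=(1-\beta)^2/(1+\beta^2)$ show that $2c_0(1-\beta)\ge1-s_0$. Hence
\[
E_1E_2\ge\frac{c_0^3(1-\beta)}8\ge(1-s_0)\frac{c_0^2}{16}=(1-s_0)\delta^2s_0^2\ge(1-s_0)\delta^2s^2F' .
\]
Adding the last two estimates gives~\eqref{eq:claim}.
\end{proof}

\subsection{The Extremal Function}

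Fix $q>1$ and $0<\theta<\pi/(2q)$, and put $L=\tan\theta$. Let $\mathcal C$ be the open cone of vectors $\zeta=(\zeta',\zeta_{N+1})$ whose angle $\phi(\zeta)$ with $\e$ is less than $\theta$.

An \emph{admissible pair} $(\vp,h)$ consists of a profile with $\sup|\nabla\vp|<L$ and any positive multiple $h$ of its normalized harmonic function. The \emph{centre} of the pair is the limit of $\nabla h$ at infinity. Its \emph{distribution} is the probability measure $\mu$ on $\mathcal C$ given by
\[
\int g\,d\mu=\av{g(\nabla h\circ\Phi)\,k}/\av k .
\]
For $\zeta\in\mathcal C$, let $I_\psi(\zeta)=\int|\eta|^q\,d\mu(\eta)$ for the pair with centre $\zeta$ and profile $-\zeta'\cdot x/\zeta_{N+1}+\psi(x)$. This is defined on the open set of $\zeta$ where the pair is admissible, and it is continuous there by the Schauder estimates. Put
\[
\Bl(\zeta)=\sup_\psi I_\psi(\zeta)\in[\,|\zeta|^q,\infty].
\]
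The function $\Bl$ is lower semicontinuous, homogeneous of degree $q$, and invariant under rotations of $\zeta'$.

\begin{lemma}\label{l:comp}
If an admissible pair has centre $\zeta$ and distribution $\mu$, then $\Bl(\zeta)\ge\int\Bl\,d\mu$.
\end{lemma}

\begin{proof}
Let $(\vp,h)$ be the pair, $D$ a period cell, and $\eta(x)=\nabla h(\Phi(x))$. Take finitely many disjoint closed cubes $D_i$ inside $D$, and smooth periodic functions $\psi_i$ with $|\nabla\vp(x)+\nabla\psi_i(y)|<L$ for all $x\in D_i$ and all $y$. Let $K_i$ be a compact subset of the interior of $D_i$, and let $\chi_i$ be a cut-off function for $D_i$ with $0\le\chi_i\le1$ and $\chi_i=1$ near $K_i$. Define
\[
\vp_\ep(x)=\vp(x)+\ep\sum_i\chi_i(x)\psi_i(x/\ep),\quad x\in D,
\]
and extend the perturbation periodically. By the convexity of the ball of radius $L$, we have $\sup|\nabla\vp_\ep|<L$ for small $\ep$. Let $(\vp_\ep,h_\ep)$ be the pair with centre $\zeta$. Then $\int_Dk_\ep=\int_Dk$ by~\eqref{eq:mean}, and $|h_\ep-h|\le C\ep$ by~\eqref{eq:slide}.

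Fix $x\in K_i$, and consider the functions $X\mapsto\ep^{-1}h_\ep(\Phi(x)+\ep X)$. Every sequence $\ep\to0$ has a subsequence along which the boundaries of their domains converge locally smoothly to a graph $y\mapsto\nabla\vp(x)\cdot y+\psi_i(y+y_0)$. By the Schauder estimates, we may assume that the functions converge locally in $C^1$ up to the boundary. The limit vanishes on this graph. Above it, the limit is harmonic and differs from $\eta(x)\cdot X$ by a bounded function. Hence it is the harmonic function of this profile with centre $\eta(x)$. By~\eqref{eq:mean}, its density has mean $w(1+|\nabla\vp(x)|^2)=k(x)$. If $\Gamma_i$ is a period cell of $\psi_i$, it follows that
\[
\av{m_\ep^qk_\ep}_{x+\ep\Gamma_i}\to I_{\psi_i}(\eta(x))\,k(x)\quad\text{as }\ep\to0 .
\]
Integrate over $K_i$ and use the theorems of Fubini and Fatou. We get
\[
\Bl(\zeta)\int_Dk\ge\liminf_{\ep\to0}\int_Dm_\ep^qk_\ep\ge\sum_i\int_{K_i}I_{\psi_i}(\eta(x))\,k(x)\,dx .
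\]
Now let $g$ be continuous with $0\le g<\Bl$. Every point of $D$ has a neighbourhood on which $I_\psi(\eta(x))>g(\eta(x))$ for a single $\psi$. We may therefore choose $D_i$, $K_i$, and $\psi_i$ so that this holds on each $D_i$ and the sets $K_i$ cover $D$ up to a set of arbitrarily small measure. Thus $\Bl(\zeta)\ge\int g\,d\mu$. Finally, $\Bl$ is an increasing limit of such functions $g$.
\end{proof}

\begin{lemma}\label{l:plane}
If $\Bl(\e)<\infty$, then
\[
\Bl(\zeta)\ge\Bl(\e)\,|\zeta|^q\bigl(\cos q\phi(\zeta)-\cot(q\theta)\sin q\phi(\zeta)\bigr),\quad\zeta\in\mathcal C .
\]
\end{lemma}

\begin{proof}
Identify $(\zeta_1,0,\dots,0,\zeta_{N+1})$ with $\zeta_{N+1}+i\zeta_1$. Suppose that the closed disc with centre $\zeta_0$ and radius $r$ lies in the sector $|\arg\zeta|<\theta$. On the closed upper half-plane, let $g$ be a primitive of $1/(\zeta_0+re^{iz})$. Then $|\arg g'|<\theta$, $g(z+2\pi)=g(z)+2\pi/\zeta_0$, and $g(z)-z/\zeta_0$ is bounded. So $g$ is a conformal map onto the part of the $(x_1+it)$-plane above a profile $\vp(x_1)$ with $|\vp'|<L$. For $h=\operatorname{Im}g^{-1}$ we have
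\[
\partial_th+i\partial_1h=\zeta_0+re^{iz},
\]
and $k\,dx_1=dz$ on the boundary. This is an admissible pair with centre $\zeta_0$, and its distribution is uniform on the circle. By Lemma~\ref{l:comp}, $\Bl$ is superharmonic in the sector.

The right-hand side in the lemma is harmonic for $0<\arg\zeta<\theta$. It equals $\Bl$ on the ray $\arg\zeta=0$ and vanishes on the ray $\arg\zeta=\theta$. Since $\Bl\ge0$ and $q<\pi/\theta$, the Phragm\'en--Lindel\"of principle gives the inequality in this sector. It extends to $\mathcal C$ by rotation.
\end{proof}

\subsection{Three Interacting Waves}

\begin{lemma}\label{l:waves}
There is an absolute constant $\kappa<1$ such that, if $N\ge2$, $q>1$, and $L=\kappa\tan(\pi/(2q))$, then $\av{k^{q+1}}$ is unbounded over the profiles with $\xi=0$ and $\sup|\nabla\vp|<L$.
\end{lemma}

\begin{proof}
Let $\ell_1,\ell_2,\ell_3$ be unit vectors in the $(x_1,x_2)$-plane with sum zero, and put
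\[
v(x)=\sum_{j=1}^3\cos(\ell_j\cdot x),\qquad h(x,t)=t+\ep e^{-t}v(x).
\]
All constants in this proof are absolute, since only three variables occur. For small $\ep$, the zero set of $h$ in $t>-1$ is the graph of a profile $\vp$ with $\xi=0$ and $|\vp|+|\nabla\vp|\le C\ep$, and $h$ is its normalized harmonic function. Let $\mu$ be the distribution of this pair. On the graph, $k=1+O(\ep)$ and
\[
\nabla h-\e=\ep(\nabla v,-v)+O(\ep^2).
\]
Put $z(\zeta)=\zeta_{N+1}+i|\zeta'|$ and $M_j=\int\re(z-1)^j\,d\mu$, so that $|M_j|\le(C\ep)^j$. By~\eqref{eq:mean}, $M_1=0$. On the graph, $\re z^{-1}=w/m^2=1/k$. Hence $\int\re z^{-1}d\mu=1$, and the geometric series gives
\[
M_2=M_3+O(\ep^4).
\]
We have $\av{v^3}=3/2$. Since $\Delta v=-v$, we also have $\av{v|\nabla v|^2}=\frac12\av{v^3}$. Therefore
\[
M_3=\ep^3\av{3v|\nabla v|^2-v^3}+O(\ep^4)=\tfrac34\ep^3+O(\ep^4).
\]
Now take $\ep=\ep_0/q$ with $\ep_0$ small. Note that $\binom q2+\binom q3=\binom{q+1}3$, and that $|\binom qj|\le(q-1)q^{j-1}$ for $j\ge2$. The binomial series yields
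\[
\int\re z^q\,d\mu=1+\frac{(q+1)q(q-1)}8\ep^3+O\bigl((q-1)q^3\ep^4\bigr).
\]
We can thus fix an absolute $\ep_0>0$ such that
\begin{equation}\label{eq:gain}
\int|\zeta|^q\cos q\phi\,d\mu\ge1+\frac{\ep_0^3}{16}\cdot\frac{q-1}q,
\end{equation}
while $|\zeta|^q\le2$ and $q\phi\le1/2$ on the support of $\mu$.

Let $\theta_0=\pi/(2q)$ and $\tan\theta=\kappa\tan\theta_0$, where $1/2<\kappa<1$. Then
\[
q(\theta_0-\theta)\le q\tan(\theta_0-\theta)\le\frac{1-\kappa}\kappa\,q\sin\theta_0\cos\theta_0\le5(1-\kappa)\frac{q-1}q .
\]
For an absolute $\kappa$ close to $1$, it follows that $q\theta>1/2$, so that our pair is admissible, and that
\[
\cot q\theta=\tan q(\theta_0-\theta)<\frac{\ep_0^3}{16}\cdot\frac{q-1}q .
\]
Suppose that $\Bl(\e)<\infty$. Since $|\zeta|^q\sin q\phi\le1$ on the support of $\mu$, Lemmas~\ref{l:comp} and~\ref{l:plane} and inequality~\eqref{eq:gain} give
\[
\Bl(\e)\ge\int\Bl\,d\mu\ge\Bl(\e)\biggl(\int|\zeta|^q\cos q\phi\,d\mu-\cot q\theta\biggr)>\Bl(\e),
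\]
which is impossible. Hence $\Bl(\e)=\infty$, that is, $\av{m^qk}$ is unbounded. It remains to note that $m\le k$.
\end{proof}

\section{Proof of the Main Results}

\subsection{Uniqueness of Solutions: Proof of Theorem~\ref{t:uniq}}\label{s:uniq}

Let $X\in\Omega_+$ and $t>0$. The Newtonian kernel with pole at $\Phi(y)-t\e$ is bounded and harmonic in $\Omega_+$, so
\[
|X-\Phi(y)+t\e|^{1-N}=\int|\Phi(x)-\Phi(y)+t\e|^{1-N}\,d\omega^X(x).
\]
Let $t\to0$. Fatou's lemma shows that $|\Phi(\cdot)-\Phi(y)|^{1-N}$ is $\omega^X$-integrable. By~\eqref{eq:cone} and dominated convergence, the identity then holds for $t=0$. Define $V$ by~\eqref{eq:pot}. That integral converges absolutely because $u\in X^1$, so Fubini's theorem gives $V(X)=\int\Sl u\,d\omega^X$. This is zero, since $\omega^X$ is absolutely continuous. The same holds in $\Omega_-$. Therefore $(N-1)|S^N|\,u\,dS=-\Delta V=0$. \qed

\subsection{Proof of Theorem~\ref{t:exist}}\label{s:exist}

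Let $\chi$ be a smooth function that equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. For $j\in\mathbf Z$, let $f_j$ be the mean of $f$ over $2^j\le|x|<2^{j+1}$, and put
\[
F_j=\chi(2^{-j}x)f_j+\bigl(1-\chi(2^{-j}x)\bigr)f,\qquad a_j=F_j-F_{j+1}.
\]
Then $a_j$ is a block at scale $2^j$. Annuli are connected because $N\ge2$, so Poincar\'e's inequality gives
\[
[a_j]\le C\,2^{-jN/p}\|\nabla f\|_{L^p(2^j<|x|<2^{j+2})}\le C\int_{2^{j-1}}^{2^{j+2}}\Np{\nabla f}{\rho}\,\frac{d\rho}\rho .
\]
By Lemma~\ref{l:solve} and the assumption $f\in Y^{1,p}_N$, the series $u=\sum_j\Ri a_j$ converges absolutely in $X^p$, and its sum satisfies~\eqref{eq:est}. For $2^{1-n}\le|x|\le2^n$ we have
\[
\Sl\sum_{j=-n}^{n-1}\Ri a_j=F_{-n}-F_n=f-f_n .
\]
Here $f_n\to0$, since the spherical means of $f$ tend to zero. The continuity of $\Sl\colon X^1\to L^1_{\rm loc}$ shows that $\Sl u=f$. Estimate~\eqref{eq:est2} follows from Lemma~\ref{l:decay}.

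We turn to (a). Fix a smooth $\eta\ge0$, not identically zero, with support in $1<|x|<2$ and $|\nabla\eta|\le1$. Let $f(x)=\rho\,\eta(x/\rho)$. By Theorem~\ref{t:uniq}, the only solution in $X^1$ is $u=\Ri f$. Off the support of $f$, both $\D_+f$ and $\D_-f$ are nonpositive, so $|u|\approx|\D_+f|+|\D_-f|$ there. By doubling, $\int fk_\pm\approx\rho^NH_\pm(\rho)$. Now (H1) and~\eqref{eq:off} give
\begin{equation}\label{eq:low}
|u|\approx\frac{\rho\,k_+}{H_+(\rho)}+\frac{\rho\,k_-}{H_-(\rho)}\quad\text{on }B(0,\rho/2).
\end{equation}
Together with~\eqref{eq:Nk}, this proves (a) for $r\le\rho/4$. For $r\ge8\rho$, use~\eqref{eq:far} instead.

To prove (b), suppose that~\eqref{eq:est} holds for all $f\in C_c^\infty(\R^N\setminus\{0\})$. Take $f(y)=s\,\eta((y-x)/s)$ with $s\le|x|/20$, and put $B=B(x,s/2)$. Formula~\eqref{eq:low}, with the origin moved to $\Phi(x)$, shows that $k_\pm\le C\av{k_\pm}_B|u|$ on $B$. Estimate~\eqref{eq:est} with $r=9|x|/10$ gives
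\[
\|u\|_{L^p(B)}\le C\|\nabla f\|_p\le C|B|^{1/p}.
\]
Hence~\eqref{eq:RH} holds for these balls, and by doubling for all the balls in its statement. Thus $p<p_S$. \qed

\subsection{Proof of Theorem~\ref{t:range}}\label{s:range}

(i) Put $L=1/(4(p-2))>\Lambda_0$. After a translation and a dilation, it suffices to prove~\eqref{eq:RH} for $B=B(0,1)$. Let $\Pi\colon\R^N\to\R^N$ apply to each coordinate the $16$-periodic function with slopes $\pm1$ that is the identity on $[-4,4]$. Then $\tilde\vp=\vp\circ\Pi$ is periodic, has Lipschitz constant at most $\Lambda_0$, and equals $\vp$ on $4B$.

The mollifications $\vp_j$ of $\tilde\vp$ are profiles to which Lemma~\ref{l:free} applies. By~\eqref{eq:slide}, $h_j\to\tilde h$ locally uniformly. Taking Laplacians, we see that $k_j\,dx\to\tilde k\,dx$ weakly. Hence $\av{\tilde k}=1$ and $\av{\tilde k^p}\le C$. By doubling, $\av{\tilde k}_B\ge C^{-1}$, so $\tilde k$ satisfies~\eqref{eq:RH} on $B$. By~\eqref{eq:bhp}, $k/\av k_B\approx\tilde k/\av{\tilde k}_B$ on $B$. This proves the assertion for $k_+$, and $k_-$ is treated by reflection.

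(ii) Let $q=p-1$, and let $L$ be as in Lemma~\ref{l:waves}. Choose disjoint balls $B_j$, $j=1,2,\dots$, in the annulus $1<|x|<2$. Let $\chi_j$ be a cut-off function for $B_j$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $\frac12B_j$. Take profiles $\psi_j$ with $\xi=0$ and $\sup|\nabla\psi_j|<L$, and denote their densities by $k_j$. Put
\[
\vp(x)=\sum_j\ep_j\chi_j(x)\psi_j(x/\ep_j).
\]
We choose $\ep_j$ so small that each term has Lipschitz constant at most $L$, and that the means of $k_j(\cdot/\ep_j)$ and of its $p$th power over $\frac14B_j$ are within a factor $2$ of $1$ and $\av{k_j^p}$, respectively. Then $\vp$ has Lipschitz constant at most $L$. By~\eqref{eq:bhp},
\[
k_+\approx\av{k_+}_{\frac14B_j}\,k_j(\cdot/\ep_j)\quad\text{on }\tfrac14B_j .
\]
Doubling now gives
\[
\int_{B_j}k_+^p\,dx\ge d_j\,\av{k_+}_{B(0,2)}^p\av{k_j^p},
\]
where $d_j>0$ depends only on $N$, $p$, and $B_j$. By Lemma~\ref{l:waves}, we can choose $\psi_j$ with $\av{k_j^p}\ge1/d_j$. Then $\Np{k_+}{1}=\infty$.

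Let $f$ be the function in the proof of Theorem~\ref{t:exist}(a), with $\rho=4$. By~\eqref{eq:low}, the only solution in $X^1$ satisfies $\Np{u}{1}=\infty$. Hence there is no solution in $X^p$. \qed

\subsection{Example: A Conical Point}

Let $\vp(x)=-L|x|$ with any $L>0$, and take $\Lambda\equiv L$. The functions $h_\pm$ are homogeneous, of degrees $\alpha(L)<1$ and $\alpha_->1$. The densities $k_\pm$ are therefore multiples of powers of $|x|$, so $p_S=\infty$ and Theorem~\ref{t:exist} applies for every $p>1$. Moreover,
\[
G(r,\rho)\approx(\rho/r)^{1-\alpha(L)}\quad(r\le\rho),\qquad G(r,\rho)\approx(\rho/r)^{N+\alpha(L)}\quad(r\ge\rho).
\]
By Theorem~\ref{t:exist}(a), neither of the two exponents in~\eqref{eq:est2} can be improved for any value of the Lipschitz constant.

\end{document}
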